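\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}

\newcommand\Pic{\mathrm{Pic}}
\newcommand\oo{\mathcal O}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Cliff{\mathrm{Cliff}}
\newcommand\rk{\operatorname{rk}}

\begin{document}

\title[The Clifford index and the Donagi--Morrison conjecture]
{Sharp bounds on the Clifford index for the conjecture of Donagi and Morrison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ on an arbitrary $K3$ surface $S$, and let
$A$ be a complete base point free $g^r_d$ on $C$ with $d\le g-1$ and negative
Brill--Noether number. We prove the Donagi--Morrison conjecture for $A$, in the
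form given by Lelli-Chiesa, whenever $\Cliff(A)-\Cliff(C)<h^1(A)-2$ and, if
$g\ge 20$, whenever $h^1(A)\ge\Cliff(C)$. Both bounds are optimal for every
$r\ge3$. In particular, for $g\ge 36$ the conjecture holds for all series on $C$
if $\Cliff(C)\le\sqrt g+1$, and this threshold cannot be raised. We also show
that a primitive $A$ is the restriction of a line bundle on $S$ if
$\Cliff(C)\ge11$ and $\Cliff(A)-\Cliff(C)<r-1$; the bound $r-1$ is again optimal.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Lazarsfeld \cite{La}, special linear series on a curve $C$
lying on a $K3$ surface $S$ have been studied through their Lazarsfeld--Mukai
bundles (LM bundles for short). If $A$ is a complete base point free $g^r_d$ with
$\rho(g,r,d)<0$, its LM bundle $E_{C,A}$ is not simple, and one hopes to extract
from it a line bundle on $S$ that accounts for $A$. In this paper we show that
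the Clifford index of $C$ controls when this is possible.

Set $L:=\oo_S(C)$. A line bundle $M\in\Pic(S)$ is \emph{adapted to $|L|$} if
$h^0(M)\ge2$, $h^0(L\otimes M^\vee)\ge 2$, and $\Cliff(M|_{C'})$ is the same for
all smooth $C'\in|L|$. Lelli-Chiesa \cite[Theorems 1.1 and 4.2]{LC2} proved that,
for $L$ ample, a series with $r\ge2$, $d\le g-1$ and $\rho<0$ that computes
$\Cliff(C)$ is the restriction of such a line bundle, apart from exceptions with
$\Cliff(C)\le 2$; see \cite{WK} for non-ample $L$ when $g$ is large compared
with $d$. Our first result shows that this persists up to distance $r-2$ from the
Clifford index, with no ampleness assumption.

\begin{thm}\label{exact}
Let $A$ be a primitive $g^r_d$ on $C\subset S$ with $d\le g-1$ and
$\rho(g,r,d)<0$, and suppose that
$$\delta:=\Cliff(A)-\Cliff(C)\le r-2 .$$
If $\Cliff(C)\ge\min\{11,\,2\delta+3\}$, then $A\simeq M|_C$ for a line bundle
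$M$ adapted to $|L|$, and $H^0(S,M)\simeq H^0(C,A)$.
\end{thm}

For a general $A$ one can only ask for a containment. A \emph{Donagi--Morrison
lift} of $A$ is a line bundle $M$ adapted to $|L|$ such that every divisor of
$|A|$ is contained in a divisor of $|M|$ and $\Cliff(M|_C)\le\Cliff(A)$. The
conjecture of Donagi and Morrison \cite{DM}, as modified in
\cite[Conjecture 1.3]{LC2}, is the following.

\begin{conj}\label{dm}
Every complete base point free $g^r_d$ on $C$ with $d\le g-1$ and
$\rho(g,r,d)<0$ has a Donagi--Morrison lift.
\end{conj}

It holds for $r=1$ \cite{DM} and, under mild hypotheses, for $r=2$
\cite{LC1,Ra}. Knutsen and Lelli-Chiesa found counterexamples with $r=3$
\cite[Appendix]{LC2}. The main theorem of \cite{LC2} proves the conjecture when
$S$ has no $(-2)$-curves and $(C,A)$ has no unexpected secant varieties up to
deformation. Here a \emph{deformation} of $(C,A)$ is a deformation to a pair
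$(X,B)$, with $X\in|L|$ integral and $B$ a globally generated torsion free sheaf
of rank $1$ on $X$, such that $E_{X,B}\simeq E_{C,A}$. The secant variety
$V_e^{e-f}(B)$ consists of the length $e$ quotients of $B$ imposing at most $e-f$
conditions on $H^0(B)$. It is \emph{unexpected} if it is non-empty although
$e-f(r+1-e+f)<0$.

Let $\Cliff_{\rm sp}(C)\ge\Cliff(C)$ denote the least Clifford index of a line
bundle on $C$ with negative Brill--Noether number. Our main result is:

\begin{thm}\label{main}
Let $S$ be any $K3$ surface, and let $A$ be a complete base point free $g^r_d$ on
$C\subset S$ with $d\le g-1$ and $\rho(g,r,d)<0$. If $A$ has no Donagi--Morrison
lift, then $r\ge3$ and all of the following hold.
\begin{itemize}
\item[(i)] $\Cliff(A)\ge\Cliff_{\rm sp}(C)+h^1(A)-2$.
\item[(ii)] $h^1(A)\le\Cliff(C)$, and the inequality is strict if $g\ge20$.
\item[(iii)] If $S$ has no $(-2)$-curves, some deformation $(X,B)$ of $(C,A)$ has
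$V^1_e(B)\ne\emptyset$ for $e=\lfloor h^1(A)/h^0(A)\rfloor+1\ge2$.
\end{itemize}
\end{thm}

The secant variety in (iii) is unexpected, so \cite[Theorem 1.4]{LC2} follows,
and its hypothesis is needed for just one secant variety. The main content is in
(i) and (ii), which involve neither deformations nor $(-2)$-curves. They say that
for $g\ge20$ the conjecture can fail only if
\begin{equation}\label{window}
g-d+r+1\ \le\ \Cliff(C)\ \le\ 2d-g-3r+2 .
\end{equation}
Both bounds are sharp. For all integers $4\le a\le b$ there is a counterexample
with $h^0(A)=a$ and $h^1(A)=b$ attaining the upper bound and, if $ab>20$, one
attaining the lower bound. Some restriction on the genus is needed in (ii): the
$g^3_{12}$ in genus $13$ of \cite[Appendix]{LC2} has $h^1(A)=\Cliff(C)=4$.

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] If $g\ge20$ and $\Cliff(C)\le\sqrt g+1$, Conjecture \ref{dm} holds on
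$C$ for all $r$ and $d$. For every $g\ge36$ it fails on some curve of genus $g$
and Clifford index $\lfloor\sqrt g\rfloor+2$.
\item[(b)] If $\Cliff(C)=\lfloor (g-1)/2\rfloor$, Conjecture \ref{dm} holds on
$C$ whenever $r\le3$ or $4d<3g+6r-6$.
\end{itemize}
\end{cor}

Several sufficient conditions have been found since \cite{LC2}. Auel and Haburcak
\cite{AH} obtained lifts for $r=3$ and $d<\frac54\Cliff(C)+6$ when $S$ has no
elliptic curves. Watanabe \cite{W} obtained them for primitive series with
$d\ge4$, $2r^2\ge d$ and $g>2d-3+(r-1)^2$. These two ranges are covered by (i)
and (ii) respectively. The closest result is due to Haburcak \cite{H}, who shows
that series computing $\Cliff_{\rm sp}(C)$ lift to $S$. Part (i) gives a
Donagi--Morrison lift up to distance $h^1(A)-3$ from $\Cliff_{\rm sp}(C)$.
We do not determine which quadruples $(g,r,d,\Cliff(C))$ satisfying
\eqref{window} actually carry counterexamples, and we do not claim that the
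constants $11$ and $20$ are optimal.

Our method starts from Lazarsfeld's use of an endomorphism that drops rank. This
was refined in \cite{AHK} and iterated by Shatova \cite{Sh}, whose harmonic
filtrations are also the tool of \cite{H}. The new point is that, when $A$ has no
lift, the iteration can be carried out among generalized LM bundles containing no
rank $1$ subsheaf with moving determinant. The resulting pieces then have rank
at least $2$.

The paper is organized as follows. Section 2 characterizes the existence of a
lift in terms of $E_{C,A}$. Section 3 contains the decomposition just described.
Theorem \ref{exact} is proved in Section 4 and Theorem \ref{main} in Section 5.
The examples showing sharpness are in the Appendix.

\subsection{Notation and preliminaries}
We work over $\mathbb C$. The surface $S$ is a smooth projective $K3$, and
$C\in|L|$ is smooth and irreducible of genus $g\ge2$. We write $\Pic(S)$
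additively and set
$$a:=h^0(A)=r+1,\qquad b:=h^1(A)=g-d+r,\qquad c:=\Cliff(C).$$
Then $\Cliff(A)=g+1-a-b$, and the conditions $d\le g-1$ and $\rho<0$ read
$a\le b$ and $ab>g$. The series $A$ is \emph{primitive} if it is complete and
both $A$ and $\omega_C\otimes A^\vee$ are base point free.

We call $N\in\Pic(S)$ \emph{moving} if $h^0(N)\ge2$, and \emph{free} if $|N|$
contains a smooth irreducible curve of positive genus. The letter $\Sigma$
denotes a free class of square $0$. We use the following results of Saint-Donat
\cite{SD} without further mention. Free classes are globally generated and have
$h^1=0$. The moving part of a moving class is either free and big, or of the form
$x\Sigma$, with $h^0(x\Sigma)=x+1$. A free big class has intersection at least
$2$ with every free class. A nef and big class is globally generated unless it
has degree $1$ on an elliptic curve.

If $N$ and $L-N$ are moving, their sections inject into those of their
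restrictions to $C$. Hence
\begin{equation}\label{cl}
c\le\Cliff(N|_C)\le g+1-h^0(N)-h^0(L-N)\le N\cdot(L-N)-2 .
\end{equation}
Conversely, we have Knutsen's form of the Green--Lazarsfeld theorem \cite{GL}.

\begin{thm}[{\cite[Lemma 8.3]{K}}]\label{knutsen}
If $c<\lfloor(g-1)/2\rfloor$, there is a free class $N$ with
$N\cdot(L-N)=c+2$ and $N^2\le c+2$.
\end{thm}

The Mukai vector of a sheaf $G$ is $v(G)=(\rk G,c_1(G),\chi(G)-\rk G)$, and
$(\rho,D,s)^2=D^2-2\rho s$. A simple sheaf has $v^2\ge-2$. A non-simple torsion
free sheaf has a non-zero endomorphism whose image has smaller rank, as one sees
by subtracting an eigenvalue.

\section{Line subbundles of Lazarsfeld--Mukai bundles}
In this section $A$ is any complete base point free $g^r_d$ with $r\ge1$. Its LM
bundle $E=E_{C,A}$ sits in an exact sequence
\begin{equation}\label{lm}
0\to H^0(A)^\vee\otimes\oo_S\to E\to\omega_C\otimes A^\vee\to0 .
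\end{equation}
It satisfies $v(E)=(a,L,b)$, $c_2(E)=d$ and $h^1(E)=h^2(E)=0$, and it is globally
generated off the base locus of $\omega_C\otimes A^\vee$. If $ab>g$, it is not
simple. For a free class $N$, sequence \eqref{lm} gives
\begin{equation}\label{hom}
\Hom(N,E)\simeq H^0\big((L-N)|_C\otimes A^\vee\big).
\end{equation}

Let $Q\neq0$ be torsion free and globally generated off a finite set, with
$h^2(Q)=0$. Then $\det Q$ is globally generated and non-trivial, and
$Q^{\vee\vee}$ is a generalized LM bundle in the sense of \cite{LC2}. We need the
following facts \cite[Corollary 2.5, Proposition 2.7 and its proof,
Remark 1]{LC2}.
\begin{itemize}
\item[(F1)] If $c_1(Q)^2>0$, then $c_2(Q^{\vee\vee})\ge2(\rk Q-1)$.
\item[(F2)] If $c_1(Q)^2=0$, then $c_2(Q^{\vee\vee})=0$ and $Q^{\vee\vee}$ is a
quotient of a direct sum of copies of some $\oo_S(\Sigma)$. It is such a direct
sum if $h^1(Q^{\vee\vee})=0$.
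\item[(F3)] A globally generated vector bundle with $h^1=h^2=0$ and $c_1^2>0$ is
the LM bundle of a primitive series on a smooth irreducible curve.
\end{itemize}

\begin{lem}\label{dich}
Let $N_0\subset E$ be a free line bundle. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a free line bundle $N\subset E$, either big or isomorphic to
$N_0$, with $h^0(N)+h^0(L-N)\ge a+b$.
\item[(b)] $A\simeq\oo_C(r\Sigma)$ for some $\Sigma$, and $L-r\Sigma-N_0$ is
effective.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{hom} we have $b>0$, so $E$ is globally generated off a finite set. Let
$\overline N$ be the saturation of $N_0$, and set $Q:=E/\overline N$ and
$D:=\det Q$. Note that $h^1(Q)=h^2(Q)=0$.

Suppose $D^2>0$. By (F1), $h^0(Q)=2r+D^2/2-c_2(Q)\le h^0(D)$, so
$h^0(\overline N)+h^0(D)\ge a+b$. If the moving part of $\overline N$ is big,
take it as $N$. If it is $x\Sigma$, then $N_0=\Sigma$ and
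$h^0(L-\Sigma)\ge h^0(D+(x-1)\Sigma)\ge h^0(D)+x-1$, so we may take $N=\Sigma$.

Suppose $D^2=0$. The map $\overline N\to\omega_C\otimes A^\vee$ is non-zero, so
$D|_C\otimes A^\vee$ is effective and $d\le D\cdot L=D\cdot\overline N$. On the
other hand $d=D\cdot\overline N+c_2(Q)$, and by (F2) $c_2(Q)$ is the length of
$Q^{\vee\vee}/Q$. Hence $Q$ is locally free and $A\simeq D|_C$. By (F2),
$Q\simeq\oo_S(\Sigma)^{\oplus r}$, which gives (b).
\end{proof}

The next statement was proved under additional hypotheses in
\cite[Proposition 5.1]{LC2} and \cite[Section 4]{W}.

\begin{prop}\label{crit}
The series $A$ has a Donagi--Morrison lift if and only if $E$ contains a moving
line bundle.
\end{prop}
\begin{proof}
Let $M$ be a lift, and choose a free $N$ with $L-M-N$ effective. No divisor in
$|M|$ or $|L-M-N|$ contains $C$. So $(L-N)|_C\otimes A^\vee$ is effective, and
$N\subset E$ by \eqref{hom}.

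For the converse, let $N\subset E$ be free and $M:=L-N$. Then
$H^0(M)\simeq H^0(M|_{C'})$ for all smooth $C'\in|L|$. Together with \eqref{hom},
this shows that $M$ is adapted and that every divisor of $|A|$ lies in one of
$|M|$. Thus $M$ is a lift as soon as $\Cliff(N|_C)\le\Cliff(A)$. By \eqref{cl},
this settles case (a) of Lemma \ref{dich}, applied to any free $N_0\subset E$.

Assume case (b). If $N_0=\Sigma$, we conclude from
$\Cliff(\Sigma|_C)\le\Sigma\cdot L-2\le r(\Sigma\cdot L-2)=\Cliff(A)$.
If $h^0(\oo_{C'}(r\Sigma))=r+1$ for all smooth $C'\in|L|$, then $r\Sigma$ is a
lift. So suppose that $N_0\ne\Sigma$ and that $A':=\oo_{C'}(r\Sigma)$ has
$r'+1>r+1$ sections for some smooth $C'$. By \eqref{hom},
$N_0\subset E_{C',A'}$, and we apply Lemma \ref{dich} to $(C',A')$.

Case (b) cannot occur for this pair. Indeed, $|A'|$ would be composed with a
pencil $|\Sigma'|$. The map $C'\to\mathbb P^1$ given by $|\Sigma|$ would then be
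the one given by $|\Sigma'|$ followed by a map of degree $r'/r>1$, whence
$h^0(\Sigma|_{C'})\ge3$. But $h^0(\Sigma|_{C'})=2+h^1(L-\Sigma)$ does not depend
on $C'$, and it equals $2$ on $C$ because $h^0(\oo_C(r\Sigma))=r+1$.

Hence there is a free $N\ne\Sigma$ such that $(L-N-r\Sigma)|_{C'}$ is effective
and $h^0(N)+h^0(L-N)\ge h^0(A')+h^1(A')>a+b$. As $N+r\Sigma$ is nef and big,
$H^1(-N-r\Sigma)=0$, so $L-N-r\Sigma$ is effective. Therefore $N\subset E$, and
$L-N$ is a lift.
\end{proof}

\section{Thin generalized Lazarsfeld--Mukai bundles}
For a torsion free sheaf $G$ we set $s(G):=h^0(G)-\rk G$. If $G\neq 0$ and
$h^2(G)=0$, then $G$ is not trivial, so any space of sections generating $G$ has
dimension greater than $\rk G$.

\begin{df}
A non-zero torsion free sheaf $G$ is \emph{thin} if it is globally generated,
$h^2(G)=0$, and no rank $1$ subsheaf of $G$ has moving determinant.
\end{df}

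A thin sheaf has $s(G)\ge1$ and $\rk G\ge2$. Moreover $\det G$ is free and big.
Otherwise $\det G=x\Sigma$, so $G$ is trivial on a general member of $|\Sigma|$,
and $s(G)\ge1$ gives an inclusion $\oo_S(\Sigma)\subset G$.

\begin{lem}\label{split}
Let $G$ be thin and not simple. Then there are thin sheaves $G_1,G_2$ and moving
classes $N_1,\dots,N_t$, with $t\ge0$, such that
$\det G-\det G_1-\det G_2-\sum N_j$ is effective and
$$\rk G=\rk G_1+\rk G_2+t,\qquad s(G)\le s(G_1)+s(G_2).$$
In particular, $\rk G\ge4$.
\end{lem}
\begin{proof}
Let $K$ and $I$ be the kernel and the image of a non-zero endomorphism that drops
rank, and let $\overline I$ be the saturation of $I$ in $G$. The sheaf
$G/\overline I$ has $h^2=0$ and is generated by $H^0(G)/H^0(I)$. Hence
$$h^0(K)\ge h^0(G)-h^0(I)>\rk(G/\overline I)=\rk K .$$
A non-zero map from a globally generated sheaf to $\oo_S$ is a split surjection.
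So the subsheaf of $K$ generated by $H^0(K)$ has the form
$G_1\oplus\oo_S^{\oplus l}$ with $h^2(G_1)=0$. By the last inequality
$G_1\neq0$, so $G_1$ is thin.

Let $K_0\subset K$ be the saturation of $G_1$. Suppose that a saturated
$K_j\subset K$ has been defined and that $G/K_j$ has a rank $1$ subsheaf with
moving determinant. Take it saturated, call its determinant $N_{j+1}$, and let
$K_{j+1}$ be its preimage in $G$. Since $G$ is thin, this subsheaf is killed by
the map $G/K_j\to I\subset G$. Therefore $K_{j+1}\subset K$. The process thus
stops at some $K_t\subset K$, and $G_2:=G/K_t$ is non-zero and thin.

The assertions on ranks and determinants are clear. As
$G_1\subset K_t\subset K$, we have $H^0(K_t)=H^0(G_1)\oplus U$ with
$U\subset H^0(\oo_S^{\oplus l})$. Then $G_1\oplus(U\otimes\oo_S)\subset K_t$, so
$\dim U\le t$ and $h^0(G)\le h^0(G_1)+t+h^0(G_2)$.
\end{proof}

\begin{prop}\label{pieces}
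Let $G$ be thin. There are free big classes $P_1,\dots,P_k$, free classes
$N_1,\dots,N_t$ with $t\ge 0$, and integers $r_i\ge2$, $s_i\ge1$ such that
$\det G-\sum P_i-\sum N_j$ is effective and
$$h^0(P_i)\ge r_is_i+1,\qquad \sum r_i+t\ge\rk G,\qquad\sum s_i\ge s(G).$$
If $G$ is not simple, one can take $k\ge2$.
\end{prop}
\begin{proof}
We use induction on the degree of $\det G$ with respect to an ample class. If $G$
is not simple, apply Lemma \ref{split} and the inductive hypothesis, and replace
each moving class by a free class contained in it. If $G$ is simple, form as in
\cite{GL} the universal extension
$$0\to H^1(G)\otimes\oo_S\to\widetilde G\to G\to0 .$$
The sheaf $\widetilde G$ is globally generated, has $h^1=h^2=0$, and has the same
determinant and the same $s$ as $G$. It is thin, because a rank $1$ subsheaf with
moving determinant cannot lie in a trivial bundle and so would inject into $G$.
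If $\widetilde G$ is not simple, the previous case applies to it. If it is
simple, then $v(\widetilde G)^2\ge-2$ reads
$h^0(\det G)\ge\rk\widetilde G\cdot s(G)+1$, and we take $k=1$.
\end{proof}

That $\rho<0$ forces a decomposition with $h^0(N)h^0(L-N)>g$ is the theorem of
Shatova \cite{Sh}. In the absence of a lift we can also bound the sum.

\begin{thm}\label{dec}
Let $A$ be complete and base point free, with $ab>g$ and no Donagi--Morrison
lift. Then $a\ge4$. If moreover $a\le b$, there is $N\in\Pic(S)$ such that $N$
and $L-N$ are moving and
$$h^0(N)+h^0(L-N)\ge a+2b-2,\qquad h^0(N)\,h^0(L-N)\ge ab .$$
\end{thm}
\begin{proof}
Let $G\subset E_{C,A}$ be the subsheaf generated by global sections. It agrees
with $E_{C,A}$ off a finite set and is preserved by all endomorphisms. So $G$ is
not simple, it is thin by Proposition \ref{crit}, and $s(G)=b$. Lemma \ref{split}
gives $a\ge4$.

Assume $a\le b$. Apply Proposition \ref{pieces} with $k\ge2$, numbering the
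classes so that $s_1$ is the largest of the $s_i$. Note that
$h^0(P_i)\ge r_is_i+1\ge r_i+2s_i-1$.

Suppose first that $k=3$, $t=0$ and $P_2\cdot P_3=2$. By the Hodge index theorem
$P_2^2=P_3^2=2$, so $(r_i,s_i)=(2,1)$ for $i=2,3$. Thus $a\le r_1+4$ and
$4\le b\le s_1+2$, whence $P_1^2\ge6$ and $P_1\cdot P_2\ge4$. For $N:=P_3$ we get
$h^0(N)=3$ and $h^0(L-N)\ge h^0(P_1+P_2)\ge r_1s_1+6$. The first inequality
follows, and so does the second, since
$$3(r_1s_1+6)-(r_1+4)(s_1+2)=2(r_1-2)(s_1-1)+6 .$$

In all other cases take $N:=P_1$. Set $m:=h^0(L-N)$, $r':=t+\sum_{i>1}r_i$ and
$s':=\sum_{i>1}s_i$. Adding a free class to a free big class raises $h^0$ by at
least $2$, so
$$m\ge2+\sum_{i>1}(r_i+2s_i-3)+\sum_{1<i<j}P_i\cdot P_j+2t .$$
All the products are at least $2$, and the case above is excluded, so
$\sum_{1<i<j}P_i\cdot P_j+t\ge3(k-2)$. Hence $m\ge r'+2s'-1$, which proves the
first inequality. For the second we distinguish three cases.
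\begin{itemize}
\item If $s'=1$, use
$(r_1s_1+1)(r'+1)-(r_1+r')(s_1+1)=(r_1-1)(r's_1-1)\ge0$.
\item If $2\le s'\le s_1$, then
$h^0(N)m\ge r_1s_1(r'+2)\ge2s_1(r_1+r')\ge ab$.
\item If $\lambda:=s'/s_1>1$, note that
$P_i^2\ge4s_i-2\ge(s_i/s_1)^2(4s_1-2)$. The Hodge index theorem gives
$m\ge2+\lambda^2(2s_1-1)$, so $h^0(N)m\ge\lambda^2(4s_1^2-1)+6$. As
$ab\le b^2\le s_1^2(1+\lambda)^2$, we obtain
$$h^0(N)m-ab\ge s_1^2(3\lambda^2-2\lambda-1)-\lambda^2+6
\ge2\lambda^2-2\lambda+5>0 .\qedhere$$
\end{itemize}
\end{proof}

\section{Linear series of nearly minimal Clifford index}
\begin{proof}[Proof of Theorem \ref{exact}]
The bundle $E:=E_{C,A}$ is globally generated and not simple, and
$0\le\delta\le a-3$. We proceed by steps.

\medskip\noindent\emph{STEP I: A decomposition of $L$.}
Since $h^0(E)\ge2\rk E$, the kernel or the image of an endomorphism that drops
rank has $h^0\ge2\rk$. Let $F$ be its saturation, so that $0<\rk F<a$. Among the
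subsheaves of $F$ with $s\ge1$, choose a saturated one $G_1$ of least rank.
Choose $G_2\subset E/G_1$ in the same way among all subsheaves of $E/G_1$, and so
on. This is possible because every non-zero torsion free quotient of $E$ has
$s\ge1$. We obtain a filtration of $E$ with at least two factors $G_i$. Set
$r_i:=\rk G_i$ and $s_i:=s(G_i)\ge1$.

By minimality, any $r_i$ linearly independent sections of $G_i$ are generically
independent. So the kernel of $\bigwedge^{r_i}H^0(G_i)\to H^0(\det G_i)$ contains
no non-zero decomposable vector. The Grassmannian has dimension $r_is_i$, hence
$h^0(\det G_i)\ge r_is_i+1$. This argument is due to Paranjape and Ramanan
\cite{PR}.

Let $P_i$ be the moving part of $\det G_i$. Whenever $P_i=x\Sigma$ with $x\ge2$,
replace it by $x$ copies of $\Sigma$, each with $(r_i,s_i)=(1,1)$. We obtain free
classes $P_1,\dots,P_k$, with $k\ge2$, such that $L-\sum P_i$ is effective and
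$$u_i:=P_i^2/2\ge r_is_i-1,\qquad\sum r_i\ge a,\qquad\sum s_i\ge b .$$

\medskip\noindent\emph{STEP II: Numerical consequences.}
Set
$$\varepsilon:=\sum(u_i+2)-a-b\ge0,\qquad\sigma:=a-k-\varepsilon,\qquad
\gamma_i:=P_i\cdot(L-P_i)-2 .$$
By \eqref{cl}, $\gamma_i\ge c$. From $2g-2\ge\sum L\cdot P_i$ we get
$\Cliff(A)\ge\varepsilon+2+\frac12\sum(\gamma_i-2)$. Therefore
\begin{equation}\label{gap}
\varepsilon+\frac12\sum(\gamma_i-2)-(c-2)\ \le\ \delta\ \le\
\varepsilon+\sigma+k-3 .
\end{equation}
Consider the disjoint sets $I:=\{i: s_i=1<r_i\}$ and $J:=\{i: r_i=1<s_i\}$. We
have
$$\sigma=2a+b-\sum(u_i+3)\le\sum(2r_i+s_i-3-u_i).$$
The $i$-th summand is at most $u_i$ if $i\in I$, and at most $0$ otherwise. Since
$2a+b\le a+2b$, the same argument applies with $r_i$ and $s_i$ exchanged. Thus
\begin{equation}\label{IJ}
\sigma\le\sum_{i\in I}u_i,\qquad\sigma\le\sum_{i\in J}u_i .
\end{equation}

\medskip\noindent\emph{STEP III: One has $k=2$.}
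Suppose $k\ge3$. As $c\ge3$, inequality \eqref{gap} gives $2\delta\ge c-2$, so
$c\ge11$ by hypothesis. It also gives, for every index $j$,
$$\gamma_j+(k-3)(c-4)\le2\sigma+2 .$$
In particular $\sigma\ge5$. Choose $j$ with $u_j$ maximal. Then
$P_j\cdot P_i\ge2u_i$ for all $i$, by the Hodge index theorem. One of $I$, $J$
does not contain $j$, so $\gamma_j+2\ge2\sigma$ by \eqref{IJ}. Hence
$(k-3)(c-4)\le4$, that is, $k=3$.

Now \eqref{IJ} provides $i\in I$ and $l\in J$ with $u_iu_l\ge\sigma^2/2$, so
$P_i\cdot P_l\ge\sqrt2\,\sigma$. If $h$ is the third index, \eqref{cl} gives
$$c\le g+1-h^0(P_h)-h^0(P_i+P_l)=\Cliff(A)-\varepsilon-P_i\cdot P_l+2 .$$
With the right-hand inequality in \eqref{gap}, this yields
$\sqrt2\,\sigma\le\sigma+2$, which contradicts $\sigma\ge5$.

\medskip\noindent\emph{STEP IV: Conclusion.}
As $k=2$, no replacement was made in Step I. By \eqref{gap} we have $\sigma\ge1$,
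so $I$ and $J$ are non-empty. If $1\in I$, then $G_1=F$ has rank $a-1$ and $a$
sections, which contradicts $h^0(F)\ge2\rk F$ because $a\ge3$. So $G_1$ is a line
bundle and $s_2=1$. Hence $P_1\subset E$ and $h^0(P_1)=s_1+1\ge b$.

The induced non-zero map $P_1|_C\to\omega_C\otimes A^\vee$ is therefore
surjective on global sections. It is an isomorphism, since
$\omega_C\otimes A^\vee$ is base point free. As $P_1$ is free, $M:=L-P_1$ has all
the required properties.
\end{proof}

\section{The Donagi--Morrison conjecture}
We need a Clifford-type bound for vector bundles. Bounds of this kind are well
known (cf.\ \cite{Re}); we include a proof of the version we use.

\begin{lem}\label{clifford}
Let $Y$ be a smooth curve and $Q\subset\omega_Y^{\oplus h}$ a globally generated
subsheaf. Then $h^0(Q)\le\frac12\deg Q+\rk Q$.
\end{lem}
\begin{proof}
We use induction on the rank. Take a non-zero map $\psi:Q\to\omega_Y$. Let $Q'$
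be the subsheaf generated by $H^0(\ker\psi)$, and let $Q''\neq0$ be the quotient
of $Q$ by the saturation of $Q'$. Then $Q''$ is generated by the space of
sections $U:=H^0(Q)/H^0(Q')$, and $\dim U\le g(Y)$. Dividing $Q''$ by $\rk Q''-1$
general elements of $U$ gives $\dim U-\rk Q''\le h^0(\det Q'')-1$. The right-hand
side is at most $\frac12\deg Q''$ if $\det Q''$ is special, and at most
$\deg Q''-\dim U$ otherwise. In both cases
$\dim U\le\frac12\deg Q''+\rk Q''$. Now add the inequality for $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{crit}, $E:=E_{C,A}$ contains no moving line bundle. By
Theorem \ref{dec}, $b\ge a\ge4$.

\medskip\noindent\emph{Proof of} (i).
Take $N$ as in Theorem \ref{dec}. Then $h^0(N|_C)h^1(N|_C)\ge ab>g$, and by
\eqref{cl} we have $\Cliff(N|_C)\le g+3-a-2b=\Cliff(A)-b+2$. This proves (i). We
record the consequence
\begin{equation}\label{genus}
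g\ge c+2b+1 .
\end{equation}

\medskip\noindent\emph{Proof of} (ii).
Suppose $b\ge c$. We must show that $g\le19$ and $b=c$. By \eqref{genus},
$g\ge2c+5$, so Theorem \ref{knutsen} gives a free class $N$ with
$n:=N^2\le c+2$ and $N\cdot L=c+n+2$. Let $F$ and $Q$ be the kernel and the image
of the natural map $E\to\Hom(E,N)^\vee\otimes N$. Set $m:=\rk F$ and
$z:=N\cdot\det Q\ge0$, and let $Y\in|N|$ be general.

Since $h^0(E^\vee)=h^1(E^\vee)=0$, every map $E|_Y\to\omega_Y=N|_Y$ extends to a
map $E\to N$, and so factors through $Q|_Y$. Hence $h^1(E|_Y)=h^1(Q|_Y)$. As
$\Hom(N,E)=0$, we get $a+b\le h^0(E|_Y)=\chi(F|_Y)+h^0(Q|_Y)$. Lemma
\ref{clifford} applies to $Q|_Y$ and yields
\begin{equation}\label{key}
b\le c-\frac z2-\frac{(m-2)(n+2)}2 .
\end{equation}
Thus $m\le2$, and $\rk Q\ge2$.

\emph{The case $n=0$.} Here $Q|_Y$ lies in a trivial bundle, so $z=0$ and
$\det Q$ is a multiple of $N$. In particular $m\ne0$. By (F2), $Q^{\vee\vee}$ is
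the image of a map between direct sums of copies of $N$, hence
$Q^{\vee\vee}\simeq N^{\oplus(a-m)}$. So $h^0(F)\ge a+b-2(a-m)\ge2m$. This rules
out $m=1$. If $m=2$, then $b=c$ by \eqref{key}, and the Mukai pairing of $v(E)$
and $v(N)=(1,N,1)$ equals $2-a$. Therefore $v(E)-(a-2)v(N)$ has the same square
as $v(E)$, and
$$v(F)^2=v(E)^2-4\,\mathrm{length}(Q^{\vee\vee}/Q)<-2 .$$
So $F$ has an endomorphism whose kernel and image have rank $1$. Since
$h^0(F)\ge4$, one of them has two independent sections, a contradiction.

\emph{The case $n>0$.} Now $z>0$, so $m\le1$ by \eqref{key}. We claim that
\begin{equation}\label{half}
2b\le c+n+2 .
\end{equation}
For $m=0$ this is \eqref{key}. Let $m=1$. Then $z\le n+2$ by \eqref{key}, and
$h^0(F)\le1$. Set $j:=\dim\Hom(N,Q)$. As $Q$ lies in a sum of copies of $N$, we
have $Q\simeq N^{\oplus j}\oplus Q'$. If $j\ge2$, then $j=n=2$ and
$N\cdot\det Q'=0$. This is impossible: $Q'\neq0$ because $\rk Q\ge3$, so
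$\det Q'$ is moving. Hence $j\le1$, and
$$a+b\le1+h^0(Q)\le2+h^0(Q|_Y)\le a+1+z/2 .$$
So $4\le b\le n/2+2$. It follows that $b\le n\le c+2$, which gives \eqref{half}.

By \eqref{half}, $n-2\le c\le b\le n+2$. The Hodge index theorem gives
\begin{equation}\label{hodge}
g\le1+\frac{(c+n+2)^2}{2n}.
\end{equation}
Since $g\ge3c+1$ by \eqref{genus}, we obtain $2n(c-4)\le(c-n+2)^2\le16$. Hence
either $c\le4$ and $n\le6$, or $n=4$ and $c\le6$. In both cases \eqref{hodge}
gives $g\le19$.

Finally, suppose $b>c$. Then \eqref{half} gives $c<b\le n+1$, so $n\ge4$ and
$(c,n)$ is one of $(2,4)$, $(3,4)$, $(4,4)$, $(4,6)$. In these cases
\eqref{hodge} gives $g\le9,11,13,13$ respectively, whereas \eqref{genus} gives
$g\ge11,12,15,15$. This contradiction proves (ii).

\medskip\noindent\emph{Proof of} (iii).
Every curve on $S$ now moves, so non-zero elements of $V:=H^0(E)$ have finitely
many zeros. The sections vanishing at $e-1=\lfloor b/a\rfloor$ given points form
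a space of dimension at least $a$. Any $a$ of them become dependent along a
curve, because $\det E=L$. Hence some $0\ne\sigma\in V$ vanishes on a set $\xi$
of $e$ distinct points. Let $\Lambda\subset V$ be a general $a$-dimensional
subspace containing $\sigma$, and let $X\in|L|$ be the degeneracy locus of
$\Lambda\otimes\oo_S\to E$.

We claim that $X$ is integral. Off a finite set $T$, the torsion free sheaf
$E/\sigma\oo_S$ is locally free and globally generated. It defines a map
$f:x\mapsto K_x+\langle\sigma\rangle$ to a Grassmannian, where $K_x\subset V$ is
the space of sections vanishing at $x$. The curve $X\setminus T$ is the preimage
of a general Schubert divisor. If the image of $f$ is a surface, then on a
resolution of $f$ this preimage is smooth by Kleiman's theorem, and connected
because it is nef and big. The claim follows in this case.

Otherwise $f$ contracts a family of irreducible curves $D$ covering $S$. As
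$L\cdot D>0$, the general $D$ passes through a fixed point $y\in T$. By
\eqref{lm}, the subsheaf $G\subset E$ generated by $V$ is locally generated by
$a+1$ elements. So $U:=\ker(V\to G\otimes k(y))$ has dimension at least $b-1$.
Near $y$, any $u\in U$ can be written as $\sum f_iv_i$ with $v_i\in V$ and
$f_i(y)=0$. Then $u-\sum f_i(x)v_i\in K_x$. Letting $x$ tend to $y$ along $D$,
where $f$ is constant, we find that $u\in K_x+\langle\sigma\rangle$ for general
$x\in D$, hence for general $x\in S$. Thus $U\subset\langle\sigma\rangle$, which
contradicts $b\ge4$. The claim is proved.

Define $B$ by $0\to E^\vee\to\Lambda^\vee\otimes\oo_S\to B\to0$. It is a globally
generated torsion free sheaf of rank $1$ on $X$, with $H^0(B)=\Lambda^\vee$ and
$E_{X,B}\simeq E$. Moving $H^0(A)^\vee$ to $\Lambda$ in the Grassmannian of $V$
deforms $(C,A)$ to $(X,B)$. Evaluation at $\sigma$ induces a surjection
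$B\to\oo_\xi$ that kills the hyperplane $\sigma^\perp\subset H^0(B)$. Hence
$V^1_e(B)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Since $b^2\ge ab>g$, we have $b\ge\lfloor\sqrt g\rfloor+1\ge c$, and
Theorem \ref{main}(ii) applies. Now let $g\ge36$, and set
$b:=\lfloor\sqrt g\rfloor+1\ge7$ and $a:=\lfloor g/b\rfloor+1$. Then
$6\le a\le b$ and $0\le ab-1-g\le b-1\le(a-3)(b-3)/2$. Example \ref{lower} below
gives the required counterexample.

(b) Here $c\ge(g-2)/2$. If $A$ has no lift, Theorem \ref{main}(i) gives
$4d\ge3g+6r-6$. For $r=3$ this inequality says that $\rho(g,3,d)\ge0$.
\end{proof}

\appendix
\section{Extremal examples}
Following Knutsen and Lelli-Chiesa \cite[Appendix]{LC2}, we use direct sums of LM
bundles. Recall that every even lattice of signature $(1,1)$ or $(1,2)$ is the
Picard lattice of a $K3$ surface \cite[Corollary 2.9]{Mo}. After reflections and
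a change of sign, any given class of positive square may be assumed nef.

\begin{lem}\label{recipe}
Let $D_1$ be a free class with $D_1^2=4b-6>0$ that is not a sum of two moving
classes with product at most $b$. Then every smooth $Y\in|D_1|$ has a primitive
$g^1_b$. If $D_2$ is free with $D_2^2=2a-6>0$, then some smooth
$C\in|D_1+D_2|$ has a primitive series $A$ with $h^0(A)=a$, $h^1(A)=b$ and no
Donagi--Morrison lift.
\end{lem}
\begin{proof}
The curve $Y$ has genus $2b-2$, so a pencil $A_1$ of least degree on $Y$ has
degree at most $b$. Let $E_1$ be its LM bundle. If $N\subset E_1$ were a
saturated moving line bundle, $D_1-N$ would be moving and
$N\cdot(D_1-N)\le c_2(E_1)\le b$. So there is none. By Theorem \ref{dec}, $A_1$
has $\rho\ge0$, that is, $\deg A_1=b$. If $x$ were a base point of
$\omega_Y\otimes A_1^\vee$, then $A_1(x)$ would be a base point free net with
$\rho<0$. By \eqref{hom} and Proposition \ref{crit} it would have no lift, again
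contradicting Theorem \ref{dec}. So $A_1$ is primitive and
$v(E_1)=(2,D_1,b-1)$.

Let $E_2$ be the LM bundle of the canonical series of a smooth curve in $|D_2|$.
Then $v(E_2)=(a-2,D_2,1)$, and $E_2$ contains no moving line bundle by
\eqref{hom}. Now apply (F3) and Proposition \ref{crit} to $E_1\oplus E_2$.
\end{proof}

\begin{ex}[Sharpness of Theorems \ref{exact} and \ref{main}(i)]\label{upper}
As in the last remark of \cite{LC2}, let
$\Pic(S)=\mathbb ZD_1\oplus\mathbb ZD_2$ with $D_i^2>0$ and $(D_1-D_2)^2=-4$. Set
$L:=D_1+D_2$ and $t:=D_1\cdot D_2\ge4$, so that $g=2t-1$. The form
$\mu(xD_1+yD_2):=x+y$ is proportional to intersection with a class of positive
square, and it vanishes on no $(-2)$-class. So we may assume that $\mu$ is
positive on all curves. Effective divisors with $\mu=1$ are then integral. In
particular each $D_i$ is free and is not a sum of two moving classes.

We claim that $c=t-2$. By \eqref{cl}, $c\le t-2$. For $N$ as in Theorem
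\ref{knutsen} we have $(L-N)^2\ge2g-2-3(c+2)\ge0$, so $L-N$ is effective and
$\mu(N)=1$. Thus $L-2N$ is an odd multiple of $D_1-D_2$, and
$4(c+2)=L^2-(L-2N)^2\ge4t$.

(1) Let $4\le a\le b$, and take $D_1^2=4b-6$ and $D_2^2=2a-6$, so that
$t=a+2b-4$. Lemma \ref{recipe} gives a series $A$ without a lift, for which
$$\rho=-(a-4)(b-2)-1,\qquad\Cliff(A)=c+b-2 .$$
Hence Theorem \ref{main}(i) and the upper bound in \eqref{window} are equalities.

(2) Let $3\le a\le b$ and $b\ge4$, and take $D_1^2=2b-6$ and $D_2^2=4a-6$, so
that $t=2a+b-4$. By Lemma \ref{recipe}, a smooth curve in $|D_2|$ has a primitive
$g^1_a$. Let $E_2$ be the LM bundle of its residual series. By (F3),
$\oo_S(D_1)\oplus E_2=E_{C,A}$ for a primitive $A$ with $h^0(A)=a$, $h^1(A)=b$
and
$$\rho=-(a-2)(b-4)-1,\qquad\Cliff(A)=c+r-1 .$$
Suppose $A\simeq M|_C$ with $M$ adapted. Then $M$ and $N:=L-M$ have $\mu=1$, so
they are free. Thus $h^0(N)=b$, and $N\subset E_{C,A}$ by \eqref{hom}. But
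$h^0(D_1)=b-1$, and $\Hom(N,E_2)=0$ because $\rk E_2\ge2$ and $D_2$ is not a sum
of two moving classes. Since $c=2a+b-6$ is large for large $b$, the bound $r-2$
in Theorem \ref{exact} is optimal for every $r\ge2$.
\end{ex}

\begin{ex}[Sharpness of Theorem \ref{main}(ii)]\label{lower}
Let $4\le a\le b$ and
$$ab-1-\tfrac12(a-3)(b-3)\le g\le ab-1 .$$
We construct a counterexample to Conjecture \ref{dm} of genus $g$ with
$h^0(A)=a$, $h^1(A)=b$ and $c\le b+1$. If $g\ge20$, then $c=b+1$ by Theorem
\ref{main}(ii).

Set $p:=b+1$ and $\kappa:=4b-6$. Consider the lattice with basis
$\Sigma,D_1,D_2$ and
\begin{gather*}
\Sigma^2=0,\qquad D_1^2=\kappa,\qquad D_2^2=2a-6,\\
\Sigma\cdot D_1=p,\qquad\Sigma\cdot D_2=2,\qquad D_1\cdot D_2=g-a-2b+5 .
\end{gather*}
Then $L:=D_1+D_2$ has square $2g-2$. The rational class
$\Sigma':=D_2-\frac{a-3}2\Sigma$ is isotropic and $\Sigma\cdot\Sigma'=2$. The
lower bound on $g$ says that $q:=D_1\cdot\Sigma'\ge p$. Put $\Theta:=pq-\kappa$
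and $\theta:=\Theta/pq$. As $\kappa=4p-10\le\frac25p^2$, we have
$\frac35\le\theta<1$, $\theta\kappa\ge6$ and $\Theta>\kappa\ge10$.

For a class $Z$, let $w$ be its coefficient of $D_1$, and set
$\xi:=Z\cdot\Sigma$ and $\eta:=Z\cdot\Sigma'$. Then
$$Z^2=\xi\eta-w^2\Theta,\qquad Z\cdot D_1=\tfrac12(q\xi+p\eta)-w\Theta,\qquad
Z\cdot D_2=\eta+\tfrac{a-3}2\,\xi .$$
So the lattice has signature $(1,2)$, and we realize it as $\Pic(S)$.

Suppose $w\neq0$ and $Z^2\ge-\nu$ with $\nu\in\{2,6\}$. Then $\xi\eta>0$; assume
$\xi,\eta>0$. If $w<0$, then $Z\cdot D_1>\Theta$. If $w>0$, then
$$Z\cdot D_1\ge\sqrt{pq(w^2\Theta-\nu)}-w\Theta
\ge\frac{w^2\theta\kappa-\nu}{2w\sqrt\theta}.$$
Also $Z\cdot D_2\ge\sqrt{2\xi\eta}$. Since $\frac43\sqrt\theta>1$, we deduce for
such $Z$:
\begin{itemize}
\item[($\alpha$)] if $Z^2\ge-2$, then $Z\cdot D_1\ge2$ and $Z\cdot D_2\ge2$;
\item[($\beta$)] if $w<0$ or $w\ge3$, then $Z\cdot D_1>\kappa$.
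\end{itemize}

Classes with $w=0$ have the form $u\Sigma+v\Sigma'$ with $2u,v\in\mathbb Z$, and
square $4uv$. The only possible $(-2)$-classes among them are $\pm\Gamma$, where
$\Gamma:=\Sigma'-\frac12\Sigma$. We may assume that $H:=\Sigma'+\frac12\Sigma$ is
nef and, since $H\cdot\Gamma=0$, that $\Gamma$ is effective if it lies in
$\Pic(S)$. The class of a smooth rational or elliptic curve is then $\Gamma$, or
a positive multiple of $\Sigma$ or $\Sigma'$, or has $w\ne0$ and $\xi,\eta>0$.
Now $\Gamma\cdot\Sigma=2$, $\Gamma\cdot D_1=q-p/2$ and $\Gamma\cdot D_2=a-4$. A
positive multiple of $\Sigma$ or $\Sigma'$ in $\Pic(S)$ has degree at least $p$
on $D_1$ and even degree on $D_2$. Together with ($\alpha$), this shows that
$\Sigma$, $D_1$, $D_2$ are nef, and in fact free.

It remains to check the hypothesis of Lemma \ref{recipe}. Suppose $D_1=N+N'$ with
$N,N'$ moving and $N\cdot N'\le b$. The class $Z:=N-N'$ has odd $w$, and
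satisfies $Z^2\ge-6$ and $|Z\cdot D_1|\le\kappa$. Exchanging $N$ and $N'$, we may
assume $\xi>0$. By ($\beta$) we get $w=1$, so $N'=u\Sigma+v\Sigma'$. Here $v\ge0$
because $\Sigma$ is nef, $2u+v=N'\cdot H\ge1$, and $p-4v=\xi>0$. We have
$$N\cdot N'=u(p-4v)+vq .$$
If $v=0$, then $u$ is a positive integer and $N\cdot N'\ge p$. If $v\ge1$ and
$u\ge0$, then $N\cdot N'\ge q\ge p$. If $v\ge1$ and $u<0$, then
$N\cdot N'\ge(u+v)p\ge p$. Each case contradicts $N\cdot N'\le b$.

Lemma \ref{recipe} now gives the counterexample. The pencil $|\Sigma|$ has degree
$b+3$ on $C$, so $c\le b+1$.
\end{ex}

\end{document}
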